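\documentclass[12pt]{article}
\title{Sums of subfields and wandering valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\av}{\operatorname{av}}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}

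\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
  We prove that a field of characteristic 0 is the sum of two proper
  subfields if and only if it has infinite transcendence degree over
  $\Qq$.  The ``if'' direction is due to K\k{e}pczyk and Mazurek, who
  also proved the converse for number fields.  In characteristic $p$
  the statement is false: every algebraically closed field other than
  $\Ff_p^{alg}$ is the sum of two proper subfields.  We also determine
  the least possible number of summands for every algebraically closed
  or real closed field.  The main step is the construction, for a
  field automorphism $\tau$ with an infinite orbit, of a non-trivial
  valuation $v$ such that $v(\tau^n y) = 0$ for each $y \ne 0$ and
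  almost all $n$.
\end{abstract}

\section{Introduction}

This paper is about the problem of deciding which fields $K$ can be
written as
\begin{equation*}
  K = K_1 + K_2 = \{x_1 + x_2 : x_1 \in K_1,~ x_2 \in K_2\}
\end{equation*}
for proper subfields $K_1, K_2$.  Finite sums of subfields were
studied by K\k{e}pczyk and Mazurek \cite{KM}.  Among other things,
they proved the following:
\begin{itemize}
\item A field of infinite transcendence degree over its prime field is
  the sum of two proper subfields.
\item A number field is not the sum of two proper subfields.
\item A subfield of $\Ff_p^{alg}$ is not a finite sum of proper
  subfields.
\end{itemize}
To our knowledge, the problem has remained open for general fields of
finite transcendence degree.  For a number field, one simply counts
dimensions over $\Qq$.  This breaks down already for $\Qq(x)$, where
two subfields of finite index can have intersection $\Qq$.

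\subsection{Main results}

\begin{theorem}\label{thm:two}
  Let $K$ be a field of characteristic 0.  If $K = K_1 + K_2$ for
  proper subfields $K_1, K_2$, then $K$ has infinite transcendence
  degree over $K_1 \cap K_2$.
\end{theorem}
This settles the problem in characteristic 0.
\begin{corollary}\label{cor:iff}
  A field of characteristic 0 is the sum of two proper subfields if
  and only if it has infinite transcendence degree over $\Qq$.
\end{corollary}
With three summands there are easy examples, such as
$\Qq(\sqrt{2},\sqrt{3}) = \Qq(\sqrt{2}) + \Qq(\sqrt{3}) +
\Qq(\sqrt{6})$.  Nevertheless, finite transcendence degree restricts
sums of any length.
\begin{theorem}\label{thm:many}
  Let $K$ be a field of characteristic 0, and suppose $K = K_1 +
  \cdots + K_n$ for proper subfields $K_i$.  If $K$ has finite
  transcendence degree over $\bigcap_i K_i$, then $[K : K_i]$ is
  finite for at least two values of $i$.
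\end{theorem}
Both theorems fail in positive characteristic.
\begin{theorem}\label{thm:p}
  Let $p$ be a prime.
  \begin{enumerate}
  \item \label{p1} Some algebraic extension of $\Ff_p(t)$ is the sum
    of two subfields of index $p$, each containing $\Ff_p(t)$.
  \item \label{p2} Every algebraically closed field $\Omega \ne
    \Ff_p^{alg}$ of characteristic $p$ is the sum of two subfields of
    infinite index, with $\Omega$ algebraic over their intersection.
  \end{enumerate}
\end{theorem}
Let $s(K)$ be the least $n$ such that $K$ is a sum of $n$ proper
subfields, or $\infty$ if there is no such $n$.
\begin{corollary}\label{cor:table}
  For algebraically closed and real closed fields, $s(K)$ is given by
  the following table.
  \begin{center}
    \upshape
    \begin{tabular}{l|ccc}
      Transcendence degree over the prime field & zero & finite, positive & infinite \\ \hline
      Algebraically closed, characteristic 0 & 3 & 3 & 2 \\
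      Algebraically closed, characteristic $p$ & $\infty$ & 2 & 2 \\
      Real closed & $\infty$ & $\infty$ & 2
    \end{tabular}
  \end{center}
\end{corollary}
The last column and the entry for $\Ff_p^{alg}$ are from \cite{KM}.

\subsection{Alternating sums and wandering valuations}\label{sec:idea}

In Theorem~\ref{thm:two}, one easily reduces to the case where $K$ is
algebraic over each $K_i$.  Take an automorphism $\sigma_i$ of
$K^{alg}$ which is trivial on $K_i$ but not on $K$, and set $\tau =
\sigma_1\sigma_2$.  Consider the formal series
\begin{equation}\label{formal}
  \sum_{n \in \Zz} \left(\tau^n x - \tau^n \sigma_1 x\right).
\end{equation}
It vanishes term by term when $x \in K_1$, and it telescopes when $x
\in K_2$.  So any reasonable way of summing (\ref{formal}) gives an
additive map which kills $K_1 + K_2$.

If all orbits of $\tau$ are finite, we replace (\ref{formal}) with a
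finite alternating sum of traces.  Otherwise, we sum it modulo a
valuation ring which contains almost all of its terms.
\begin{definition}\label{def:wander}
  Let $\tau$ be an automorphism of a field $\Omega$.  A valuation $v :
  \Omega^\times \to \Qq$ is \emph{$\tau$-wandering} if it is
  non-trivial, and for every $y \in \Omega^\times$,
  \begin{equation*}
    v(\tau^n y) = 0 \textrm{ for all but finitely many } n \in \Zz.
  \end{equation*}
\end{definition}
For example, the $x$-adic valuation on $\Qq(x)$ is wandering for $x
\mapsto x + 1$.  A wandering valuation must vanish on every non-zero
element with a finite orbit, so it can only exist if some orbit is
infinite.  In our setting this is the only obstruction.
\begin{theorem}\label{thm:wander}
  Let $\Omega$ be an algebraically closed field of characteristic 0,
  of finite transcendence degree over a subfield $k$.  If $\tau \in
  \Aut(\Omega/k)$ has an infinite orbit, then $\Omega$ has a
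  $\tau$-wandering valuation.
\end{theorem}
The difficulty lies with countable fields, where one cannot simply
take a ``very general'' divisor.

\subsection{Sources of the method}

Alternating sums along zigzag paths are a classical tool for studying
sums of two algebras of continuous functions; see \cite{MO}.  The
graph in \S\ref{sec:graph} is a variant of the generic graph of a
correspondence in \cite{Kr}.  Bell and Rogalski \cite{BR} used
valuations with infinite orbit to show that equations $\tau y - y = b$
have no solution.

The proof of Theorem~\ref{thm:wander} follows the strategy which
Amerik \cite{Am} used to find non-preperiodic algebraic points of
rational maps.  First one finds a periodic point modulo $p$ using
Hrushovski's theorem \cite{Hr,Va}, as in Fakhruddin \cite{Fa}.  Then
one interpolates the iterates $p$-adically, as in Bell \cite{Be} and
Poonen \cite{Po}.  We need to carry this out for correspondences in
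place of maps, and for divisors in place of points.

\subsection{What remains open}

We do not classify the fields of characteristic $p$ which are sums of
two proper subfields.  In particular, we do not know whether such a
field can be finitely generated.  We also do not know whether the
conclusion of Theorem~\ref{thm:many} can be improved to $\sum_i 1/[K :
K_i] \ge 1$.

\subsection{Notation and conventions}

``Almost all'' means ``all but finitely many.''  The \emph{index} of a
subfield $F \subseteq K$ is $[K : F]$.  By \emph{Dedekind's lemma} we
mean the linear independence of distinct embeddings of one field into
another.

Suppose $\Omega$ is algebraically closed of characteristic 0, and
algebraic over a subfield $E$.  For $y \in \Omega$, let $\av_E(y) \in
E$ be the mean of the conjugates of $y$ over $E$.  The map $\av_E :
\Omega \to E$ is $E$-linear and $\Gal(\Omega/E)$-invariant, and it is
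the identity on $E$.

\subsection{Outline}

Section~\ref{sec:wander} constructs wandering valuations, and
\S\ref{sec:two} uses them to prove Theorem~\ref{thm:two}.
Section~\ref{sec:many}, which is independent of both, proves
Theorem~\ref{thm:many}.  In \S\ref{sec:examples} we construct
decompositions, and deduce Theorem~\ref{thm:p} and the two
corollaries.

\section{Wandering valuations}\label{sec:wander}

\begin{lemma}\label{lem:reduce}
  Let $\tau$ be an automorphism of a field $\Omega$.
  \begin{enumerate}
  \item \label{r1} If $v$ is $\tau^r$-wandering for some $r \ge 1$,
    then $v$ is $\tau$-wandering.
  \item \label{r2} Let $F$ be a subfield such that $\tau F = F$ and
    $\Omega/F$ is algebraic.  Then any extension to $\Omega$ of a
    $\tau$-wandering valuation on $F$ is $\tau$-wandering.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (\ref{r1}), apply the definition to $y, \tau y, \ldots,
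  \tau^{r-1}y$.  For (\ref{r2}), note that the extension $v$ is still
  $\Qq$-valued.  Any $y \in \Omega^\times$ is a root of a monic
  polynomial $f$ over $F$.  For almost all $n$, the coefficients of
  $\tau^n f$ lie in the valuation ring, and then $v(\tau^n y) \ge 0$.
  The same applies to $y^{-1}$.
\end{proof}

Until \S\ref{sec:base}, we work in the case $k = \Qq$ of
Theorem~\ref{thm:wander}.
\begin{assumption}\label{asm:abs}
  $\Omega$ is algebraically closed of finite transcendence degree $d$
  over $\Qq$, $\tau$ is an automorphism of $\Omega$, and $g \in
  \Omega$ has infinite $\tau$-orbit.
\end{assumption}
Note that $g$ is transcendental over $\Qq$, so $d \ge 1$.

\subsection{A finite presentation}

Let $F_0 \subseteq \Omega$ be a finitely generated field containing
$g$ and a transcendence basis.  Let $F_n$ be the compositum of $F_0,
\tau F_0, \ldots, \tau^n F_0$, and let $F_\infty = \bigcup_n F_n$.
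Since $F_{n+2} = F_{n+1} \cdot \tau F_{n+1}$ and $\tau F_n \subseteq
F_{n+1}$, we have
\begin{equation*}
  [F_{n+2} : F_{n+1}] \le [\tau F_{n+1} : \tau F_n] = [F_{n+1} : F_n] < \infty.
\end{equation*}
So these degrees are eventually constant.  (The eventual value is the
limit degree of \cite{Co}.)  Replacing $F_0$ with some $F_N$, we may
assume that $[F_{n+1} : F_n]$ does not depend on $n$.

\begin{lemma}\label{lem:glue}
  Let $L$ be a field, and let $\varphi_0, \varphi_1, \ldots$ be
  embeddings $F_1 \to L$ such that
  \begin{equation*}
    \varphi_{n+1}(x) = \varphi_n(\tau x) \qquad \textrm{for } x \in F_0.
  \end{equation*}
  Then there is an embedding $\iota : F_\infty \to L$ such that
  $\iota(\tau^n x) = \varphi_n(x)$ for all $n \ge 0$ and $x \in F_1$.
\end{lemma}
\begin{proof}
  We have $F_{n+1} = F_n \cdot \tau^n F_1$ and $[F_{n+1} : F_n] =
  [\tau^n F_1 : \tau^n F_0]$.  Therefore
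  \begin{equation*}
    F_{n+1} = F_n \otimes_{\tau^n F_0} \tau^n F_1.
  \end{equation*}
  Let $\iota = \varphi_0$ on $F_1$.  Suppose $\iota$ has been defined
  on $F_n$, with $\iota \circ \tau^j = \varphi_j$ on $F_1$ for $j <
  n$.  For $x \in F_0$ we have $\iota(\tau^n x) = \varphi_{n-1}(\tau
  x) = \varphi_n(x)$.  So $\iota$ and $\varphi_n \circ \tau^{-n}$
  agree on $\tau^n F_0$, and together they define $\iota$ on
  $F_{n+1}$.
\end{proof}

Choose a finitely generated ring $R \subseteq F_0$ containing $g$,
with fraction field $F_0$.  After inverting an element, $R$ is smooth
over $\Zz$ of relative dimension $d$.  Choose a finitely generated
ring $S \subseteq F_1$ containing $R$ and $\tau R$.  Its fraction
field $F_1$ is finite and separable over both $F_0$ and $\tau F_0$.
So after inverting an element of $S$, the inclusion $R \to S$ and the
map $\tau : R \to S$ are both \'etale.  Let
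\begin{equation*}
  X = \Spec R, \qquad Y = \Spec S,
\end{equation*}
and let $\pi_1, \pi_2 : Y \to X$ be the morphisms induced by the
inclusion and by $\tau$, respectively.

\subsection{Periodic points modulo $p$}

The following is a consequence of Hrushovski's twisted Lang-Weil
estimate \cite{Hr}.  For a direct proof, see \cite{Va}, Theorem~0.1.
\begin{fact}\label{fact:hv}
  Let $Z$ and $C$ be irreducible varieties over $\Ff_p^{alg}$, with
  $Z$ defined over $\Ff_q$.  Let $c_1, c_2 : C \to Z$ be dominant
  morphisms.  For all sufficiently large $n$, there is $y \in
  C(\Ff_p^{alg})$ such that $c_2(y)$ is the image of $c_1(y)$ under
  the $q^n$-power Frobenius.
\end{fact}

\begin{lemma}\label{lem:periodic}
  There is an odd prime $p$ and a periodic sequence $y_0, y_1, \ldots$
  in $Y(\Ff_p^{alg})$ such that $\pi_2(y_n) = \pi_1(y_{n+1})$ for all
  $n$.
\end{lemma}
\begin{proof}
  Let $X_p, Y_p$ denote the base changes to $\Ff_p^{alg}$.  The
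  complement of $\pi_1(Y)$ is a proper closed subset of $X$, so its
  generic fiber has dimension less than $d$.  The same then holds for
  its fiber over almost every prime.  Fix an odd prime $p$ for which
  this holds and $X_p$ is non-empty.  The varieties $X_p$ and $Y_p$
  are smooth of pure dimension $d$, so their irreducible components
  are open, and $\pi_1(Y_p)$ meets every component of $X_p$.

  For each component $Z$ of $X_p$, choose a component $Y_Z$ of $Y_p$
  with $\pi_1(Y_Z) \subseteq Z$.  Let $Z'$ be the component containing
  $\pi_2(Y_Z)$.  The map $Z \mapsto Z'$ acts on a finite set, so it
  has a cycle $Z_0, Z_1, \ldots, Z_m = Z_0$.  Consider the variety
  \begin{equation*}
    \{(y_0,\ldots,y_{m-1}) \in Y_{Z_0} \times \cdots \times Y_{Z_{m-1}}
    : \pi_2(y_j) = \pi_1(y_{j+1}) \textrm{ for } j < m-1\}.
  \end{equation*}
  It is non-empty, because \'etale maps are open and the $Z_j$ are
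  irreducible.  Let $C$ be one of its components.  The two maps $C \to
  Z_0$ given by $\pi_1(y_0)$ and $\pi_2(y_{m-1})$ are \'etale, hence
  dominant.  By Fact~\ref{fact:hv}, there is a point
  $(y_0,\ldots,y_{m-1})$ of $C$ and a power $\phi$ of Frobenius such
  that
  \begin{equation*}
    \pi_2(y_{m-1}) = \phi(\pi_1(y_0)).
  \end{equation*}
  Extend the sequence by $y_{n+m} = \phi(y_n)$.  As $\phi$ commutes
  with $\pi_1$ and $\pi_2$, we get $\pi_2(y_n) = \pi_1(y_{n+1})$ for
  all $n$.  The sequence is periodic because $y_0, \ldots, y_{m-1}$
  are defined over a finite field.
\end{proof}

\subsection{The $p$-adic polydisc}

Fix $p$ and the $y_n$ as in Lemma~\ref{lem:periodic}.  Let $\Ff_q$ be
a finite field over which all the $y_n$ are defined.  Let $W$ be the
ring of integers in the unramified extension of $\Qq_p$ with residue
field $\Ff_q$.  Let $B$ be the $p$-adic completion of
$W[T_1,\ldots,T_d]$, and let $\Tt = B[1/p]$ be the Tate algebra, with
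the Gauss norm.

\begin{fact}[\cite{BGR}, Chapter 5]\label{fact:tate}
  $\Tt$ is a unique factorization domain, and all its ideals are
  closed.  An element $f \in \Tt$ is a unit if and only if $|f(0)| >
  \|f - f(0)\|$.
\end{fact}

\begin{lemma}\label{lem:disc}
  There is an integer $r \ge 1$, a $W$-algebra automorphism $\theta$
  of $B$, and an embedding $\iota : F_\infty \to \Frac(B)$ such that
  \begin{equation*}
    \iota \circ \tau^r = \theta \circ \iota, \qquad \theta \equiv id
    \pmod{p}, \qquad \iota(g) \in B.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $r$ be a period of the sequence $y_n$, and let $x_n =
  \pi_1(y_n)$.  View $x_n$ and $y_n$ as closed points of the base
  changes $X_W$ and $Y_W$, with residue field $\Ff_q$.  Let $A$ be the
  completed local ring of $X_W$ at $x_0$, with maximal ideal $\mm$.
  By smoothness,
  \begin{equation*}
    A \cong W[[U_1,\ldots,U_d]].
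  \end{equation*}
  We define homomorphisms $\psi_n : R \to A$ and $\varphi_n : S \to A$
  whose reductions modulo $\mm$ are $x_n$ and $y_n$.  Let $\psi_0$ be
  the natural map.  Given $\psi_n$, Hensel's lemma for the \'etale map
  $\pi_1$ gives a unique $\varphi_n$ which extends $\psi_n$ and
  reduces to $y_n$.  Then set $\psi_{n+1} = \varphi_n \circ \tau$.

  Being \'etale, $\pi_1$ and $\pi_2$ induce isomorphisms between the
  completed local rings at $x_n$, $y_n$, and $x_{n+1}$.  By induction,
  $\psi_n$ and $\varphi_n$ identify the completed local rings at $x_n$
  and $y_n$ with $A$.  This has two consequences:
  \begin{itemize}
  \item Each $\varphi_n$ is flat, and hence injective, as $S$ is a
    domain.  So $\varphi_n$ extends to an embedding $F_1 \to
    \Frac(A)$.
  \item As $x_r = x_0$, there is a local $W$-algebra automorphism
    $\theta$ of $A$ with $\psi_r = \theta \circ \psi_0$.  By
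    uniqueness in Hensel's lemma, $\varphi_{n+r} = \theta \circ
    \varphi_n$ for all $n$.
  \end{itemize}
  Lemma~\ref{lem:glue} now gives an embedding $\iota : F_\infty \to
  \Frac(A)$.  It satisfies $\iota \circ \tau^r = \theta \circ \iota$,
  since this holds on each $\tau^n F_1$.  Also $\iota(g) = \psi_0(g)
  \in A$.

  The ring $A/\mm^2$ is finite.  Replacing $r$ with a multiple and
  $\theta$ with the corresponding power, we may assume $\theta(U_i) -
  U_i \in \mm^2$ for all $i$.  Embed $A$ into $B$ by $U_i \mapsto
  pT_i$.  Then $\mm^2 \subseteq p^2B$, and so
  \begin{equation*}
    \theta(U_i)/p \in T_i + pB.
  \end{equation*}
  The substitution $T_i \mapsto \theta(U_i)/p$ defines a $W$-algebra
  endomorphism of $B$, which extends $\theta$ by continuity.  It is
  the identity modulo $p$, and therefore an automorphism.
\end{proof}

\begin{proposition}\label{prop:abs}
  Under Assumption~\ref{asm:abs}, $\Omega$ has a $\tau$-wandering
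  valuation.
\end{proposition}
\begin{proof}
  Take $r, \theta, \iota$ from Lemma~\ref{lem:disc}, and let $h =
  \iota(g)$.  Since $p$ is odd and $\theta - 1 \in p\End_W(B)$, the
  series
  \begin{equation*}
    \lambda = \log \theta = \sum_{j \ge 1} \frac{(-1)^{j+1}}{j}(\theta - 1)^j
  \end{equation*}
  converges in $p\End_W(B)$, and the usual identities $\theta = \exp
  \lambda$ and $\log(\theta^N) = N\lambda$ hold.  Note that $\lambda$
  kills $W$.  As $\tau^r g \ne g$, we have $\theta h \ne h$, and so
  $\lambda h \ne 0$.  In particular, $h$ is not constant.

  \begin{claim}
    There is an element $c \in W$, algebraic over $\Qq$, and a prime
    factor $f$ of $h - c$ in $\Tt$, such that the ideals
    $\theta^n(f\Tt)$, for $n \in \Zz$, are pairwise distinct.
  \end{claim}
  \begin{proof}[Proof of claim]
    Algebraic numbers are dense in $W$.  So there are infinitely many
    algebraic $c \in W$ with $|h(0) - c| \le \|h - h(0)\|$.  For each
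    of them, $h - c$ is a non-zero non-unit by Fact~\ref{fact:tate}.
    Choose a prime factor $f_c$.  Different $c$ give non-associate
    primes, since non-zero constants are units.  As $\lambda h \ne 0$,
    we can fix $c$ such that $f = f_c$ does not divide $\lambda h$.

    Suppose $\theta^N(f\Tt) = f\Tt$ for some $N \ge 1$.  The ideal
    $f\Tt$ is closed, so it is stable under $\log(\theta^N) =
    N\lambda$, and hence under $\lambda$.  Then $\lambda h = \lambda(h
    - c) \in f\Tt$, a contradiction.
  \end{proof}

  Let $w$ be the $f$-adic valuation on $\Frac(\Tt) = \Frac(B)$.  A
  non-zero element of $\Tt$ has finitely many prime factors, so $w$ is
  $\theta$-wandering by the claim.

  Let $F$ be the increasing union $\bigcup_{n \ge 0} \tau^{-rn}
  F_\infty$, so that $\tau^r F = F$.  Extend $\iota$ to $F$ by
  $\iota(\tau^{-rn}x) = \theta^{-n}\iota(x)$.  The identity $\iota
  \circ \tau^r = \theta \circ \iota$ continues to hold.  If $Q$ is the
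  minimal polynomial of $c$ over $\Qq$, then $Q(g) \ne 0$ and
  \begin{equation*}
    w(\iota(Q(g))) = w(Q(h)) \ge w(h - c) > 0.
  \end{equation*}
  So $w \circ \iota$ is non-trivial, and it is a $\tau^r$-wandering
  valuation on $F$.  By Lemma~\ref{lem:reduce}, any extension to
  $\Omega$ is $\tau$-wandering.
\end{proof}

\subsection{Arbitrary base fields}\label{sec:base}

\begin{proof}[Proof of Theorem~\ref{thm:wander}]
  Let $g$ have infinite orbit, and let $t_1, \ldots, t_d$ be a
  transcendence basis of $\Omega/k$.  Choose a finitely generated
  subfield $k_0 \subseteq k$ such that $g$ and all the $\tau^{\pm 1}
  t_i$ are algebraic over $k_0(t_1,\ldots,t_d)$.  Let $\Omega_0$ be
  the algebraic closure of the latter field in $\Omega$.  Then $\tau
  \Omega_0 = \Omega_0$, and Proposition~\ref{prop:abs} gives a
  $\tau$-wandering valuation $v$ on $\Omega_0$.

  Let $\vec{e}$ be a transcendence basis of $k/k_0$, possibly
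  infinite.  Then $\vec{e}$ is also a transcendence basis of
  $\Omega/\Omega_0$.  Extend $v$ to $\Omega_0(\vec{e})$ by the Gauss
  valuation
  \begin{equation*}
    v\Big(\sum_\mu a_\mu \vec{e}^{\,\mu}\Big) = \min_\mu v(a_\mu).
  \end{equation*}
  Since $\tau$ fixes $\vec{e}$, this extension is $\tau$-wandering.
  Now apply Lemma~\ref{lem:reduce}.\ref{r2}.
\end{proof}

\section{Two summands}\label{sec:two}

Suppose that Theorem~\ref{thm:two} fails for $K = K_1 + K_2$, and let
$k = K_1 \cap K_2$.  If $K/K_i$ has a non-empty transcendence basis
$u_1, \ldots, u_e$, we may replace $K_i$ with the larger field
$K_i(u_1^2,u_2,\ldots,u_e)$.  This is still proper, as it omits $u_1$.
So it suffices to derive a contradiction from the following.
\begin{assumption}\label{asm:two}
  $K$ has characteristic 0 and finite transcendence degree over a
  subfield $k$.  We have $K = K_1 + K_2$, where $k \subseteq K_i
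  \subsetneq K$ and $K/K_i$ is algebraic for $i = 1, 2$.
\end{assumption}
Let $\Omega = K^{alg}$.  Choose $\sigma_i \in \Gal(\Omega/K_i)$ and
$a_i \in K$ with $\sigma_i a_i \ne a_i$.  Let $\tau =
\sigma_1\sigma_2 \in \Aut(\Omega/k)$.  Define embeddings $\beta_n : K
\to \Omega$, for $n \in \Zz$, by
\begin{equation*}
  \beta_{2n}(x) = \tau^n x, \qquad \beta_{2n+1}(x) = \tau^n \sigma_1 x.
\end{equation*}
Then $\beta_0$ is the inclusion, and for every $n$,
\begin{align}
  \beta_{2n} \textrm{ and } \beta_{2n+1} &\textrm{ agree on } K_1
  \textrm{ and differ at } a_1, \label{step1} \\
  \beta_{2n+1} \textrm{ and } \beta_{2n+2} &\textrm{ agree on } K_2
  \textrm{ and differ at } a_2. \label{step2}
\end{align}

\subsection{The graph of embeddings}\label{sec:graph}

Let $E \subseteq \Omega$ be a subfield with $\Omega/E$ algebraic.  Say
that two embeddings $\alpha, \alpha'$ of a field into $\Omega$ are
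\emph{$E$-conjugate} if $\alpha' = \gamma \circ \alpha$ for some
$\gamma \in \Gal(\Omega/E)$.  Write $[\alpha]$ for the conjugacy
class.
\begin{definition}
  $\Gamma_E$ is the following bipartite multigraph:
  \begin{itemize}
  \item For $i = 1, 2$, the vertices of type $i$ are the classes of
    embeddings $K_i \to \Omega$.
  \item The edges are the classes of embeddings $K \to \Omega$.
  \item The edge $[\alpha]$ joins $[\alpha|_{K_1}]$ to
    $[\alpha|_{K_2}]$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:forest}
  Under Assumption~\ref{asm:two}, $\Gamma_E$ has no cycles, not even
  of length 2.
\end{lemma}
\begin{proof}
  Let $[\alpha_1], \ldots, [\alpha_{2\ell}]$ be the edges of a cycle,
  in order.  They are distinct.  Consider the additive map
  \begin{equation*}
    \Lambda = \sum_{j = 1}^{2\ell} (-1)^j \av_E \circ\, \alpha_j : K \to \Omega.
  \end{equation*}
  For each $i$, the edges fall into consecutive pairs which share a
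  vertex of type $i$.  The two terms of such a pair cancel on $K_i$.
  So $\Lambda$ vanishes on $K_1 + K_2 = K$.

  By compactness of $\Gal(\Omega/E)$, there is a finitely generated
  subfield $F \subseteq K$ such that the restrictions $\alpha_j|_F$
  are still pairwise non-conjugate.  Each $\alpha_j|_F$ has finitely
  many conjugates, and $\av_E \circ\, \alpha_j|_F$ is their mean.
  Thus $\Lambda|_F$ is a non-trivial linear combination of distinct
  embeddings, contradicting Dedekind's lemma.
\end{proof}

\begin{corollary}\label{cor:no-return}
  If $\beta_n$ and $\beta_{n+1}$ are not $E$-conjugate for any $n$,
  then no two of the $\beta_n$ are $E$-conjugate.
\end{corollary}
\begin{proof}
  By (\ref{step1}) and (\ref{step2}), the edges $[\beta_n]$ form a
  walk in $\Gamma_E$.  By hypothesis it never backtracks.  In a
  forest, such a walk cannot repeat an edge.
\end{proof}
Taking $E = \Omega$, we see that the $\beta_n$ are pairwise distinct.

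\begin{lemma}\label{lem:infinite}
  Under Assumption~\ref{asm:two}, $\tau$ has an infinite orbit.
\end{lemma}
\begin{proof}
  Suppose all orbits are finite.  Then the set of all $\beta_n(a_i)$
  is finite.  Let $E$ be generated over $k$ by this set and a
  transcendence basis of $\Omega/k$.  By (\ref{step1}) and
  (\ref{step2}), $\beta_n$ and $\beta_{n+1}$ send some $a_i$ to two
  different elements of $E$, so they are not $E$-conjugate.  On the
  other hand, $E$ is finitely generated over $k$, so $\tau^m \in
  \Gal(\Omega/E)$ for some $m \ge 1$.  Then $\beta_{2m} = \tau^m \circ
  \beta_0$ is $E$-conjugate to $\beta_0$.  This contradicts
  Corollary~\ref{cor:no-return}.
\end{proof}

\subsection{Summing the series}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Work under Assumption~\ref{asm:two}.  By Lemma~\ref{lem:infinite}
  and Theorem~\ref{thm:wander}, there is a $\tau$-wandering valuation
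  $v$ on $\Omega$.  Let $\Oo$ be its valuation ring.  For each $x \in
  K$, almost all of the $\beta_n(x)$ lie in $\Oo$.  So there is a
  well-defined additive map
  \begin{align*}
    K &\to \Omega/\Oo \\
    x &\mapsto \sum_{n \in \Zz} (-1)^n \left(\beta_n(x) + \Oo\right).
  \end{align*}
  It vanishes on $K_1$ by (\ref{step1}) and on $K_2$ by (\ref{step2}).
  Therefore it is zero.

  As $\Omega/K$ is algebraic, $v$ is non-trivial on $K$.  Take $z \in
  K$ with $v(z) < 0$.  Only finitely many $n$ satisfy $\beta_n(z) =
  z$, and the $\beta_n$ are pairwise distinct.  So there is a finitely
  generated subring $R \subseteq K$, containing $z$, such that
  $\beta_n|_R \ne \beta_0|_R$ for all $n \ne 0$.  The set
  \begin{equation*}
    I = \{n \in \Zz : \beta_n(R) \not\subseteq \Oo\}
  \end{equation*}
  is finite and contains 0.

  Call a function $\Lambda : R \to \Omega$ \emph{bounded} if $v \circ
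  \Lambda$ is bounded below.  By the first paragraph, $\sum_{n \in I}
  (-1)^n \beta_n$ maps $R$ into $\Oo$, so it is bounded.  Among the
  bounded functions of the form
  \begin{equation*}
    \Lambda = \sum_{n \in I} c_n \beta_n|_R, \qquad c_n \in \Omega,~ c_0 \ne 0,
  \end{equation*}
  choose one with as few non-zero coefficients as possible.  Suppose
  $c_m \ne 0$ for some $m \ne 0$.  Take $b \in R$ with $\beta_m(b) \ne
  \beta_0(b)$.  The function
  \begin{equation*}
    x \mapsto \Lambda(bx) - \beta_m(b)\Lambda(x) = \sum_{n \in I}
    c_n\left(\beta_n(b) - \beta_m(b)\right)\beta_n(x)
  \end{equation*}
  is bounded, has non-zero coefficient at 0, and has fewer non-zero
  coefficients than $\Lambda$.  This is impossible, so $\Lambda(x) =
  c_0 x$.  But $v(c_0 z^j) \to -\infty$ as $j \to \infty$, so
  $\Lambda$ is not bounded.  This is the desired contradiction.
\end{proof}

\section{Many summands}\label{sec:many}

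We first treat the case where $K$ is algebraic over a common subfield
of the summands.  We read $1/\infty$ as 0.
\begin{lemma}\label{lem:count}
  Let $K/F$ be an algebraic extension in characteristic 0.  If $K =
  L_1 + \cdots + L_n$ for intermediate fields $L_i$, then $\sum_i 1/[K
  : L_i] \ge 1$.
\end{lemma}
\begin{proof}
  Let $\Omega = K^{alg}$.  Take positive integers $m_i \le [K : L_i]$.
  Choose a finite Galois extension $M/F$ containing, for each $i$,
  some $m_i$ elements of $K$ that are linearly independent over $L_i$.
  Then $[K \cap M : L_i \cap M] \ge m_i$.

  Since $M/F$ is normal, $\av_M$ commutes with $\Gal(\Omega/F)$.  So
  $\av_M(L_i) \subseteq L_i \cap M$.  As $\av_M$ is the identity on $K
  \cap M$, it follows that
  \begin{equation*}
    K \cap M = (L_1 \cap M) + \cdots + (L_n \cap M).
  \end{equation*}
  Counting dimensions over $F$ gives $\sum_i 1/m_i \ge 1$.  This holds
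  for every choice of the $m_i$, which proves the lemma.
\end{proof}

The remaining summands can be removed by a differential operator.
\begin{proof}[Proof of Theorem~\ref{thm:many}]
  Let $k = \bigcap_i K_i$.  Suppose that at most one $K_i$ has finite
  index.  Let $K_0$ be this subfield if it exists, and let $K_0 = K$
  otherwise.  Choose a transcendence basis $t_1, \ldots, t_d$ of $K/k$
  inside $K_0$.  Let $\partial_1, \ldots, \partial_d$ be the
  corresponding derivations of $K/k$.  Every field between
  $k(\vec{t})$ and $K$ is closed under the $\partial_j$.  The
  monomials $\partial^\mu$ are $K$-linearly independent, even as
  functions on $k(\vec{t})$.  Let $J$ be the set of $i \in
  \{1,\ldots,n\}$ such that $K/K_i$ is not algebraic.

  \begin{claim}
    There is a non-zero operator $P = \sum_\mu p_\mu \partial^\mu$,
    with $p_\mu \in K_0$, which kills $K_i$ for all $i \in J$.
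  \end{claim}
  \begin{proof}[Proof of claim]
    If $J$ is empty, take $P = 1$.  Otherwise $d \ge 1$.  Let $\Dd_N$
    be the $K$-span of the $\partial^\mu$ with $|\mu| \le N$.  For $i
    \in J$, choose a non-zero derivation $D_i$ of $K/K_i$; it lies in
    $\Dd_1$.  The $K$-linear map $Q \mapsto QD_i$ from $\Dd_{N-1}$ to
    $\Dd_N$ is injective, as one sees from the terms of highest order.
    So
    \begin{equation*}
      \dim_{K_0} \bigoplus_{i \in J} \Dd_N/\Dd_{N-1}D_i = |J| \cdot [K
      : K_0] \cdot \binom{N+d-1}{d-1}.
    \end{equation*}
    The operators in $\Dd_N$ with coefficients in $K_0$ form a
    $K_0$-space of dimension $\binom{N+d}{d}$, which is greater when
    $N$ is large.  So one of them is non-zero and lies in
    $\Dd_{N-1}D_i$ for every $i \in J$.
  \end{proof}

  Let $F \subseteq K_0$ be generated over $k$ by the $t_j$ and the
  $p_\mu$.  For $i \notin J$, let $L_i = K_iF$.  Then $P(L_i)
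  \subseteq L_i$, and so
  \begin{equation*}
    P(K) \subseteq V := \sum_{i \notin J} L_i.
  \end{equation*}
  Each $L_i$ is a finite extension of $K_i$.  Thus all the $L_i$ have
  infinite index in $K$, except possibly for one which equals $K_0 \ne
  K$.  By Lemma~\ref{lem:count}, $V \ne K$.

  Choose an $F$-linear map $\Lambda : K \to F$ which kills $V$, and an
  element $x \in K$ with $\Lambda(x) \ne 0$.  By the Leibniz rule,
  there are $c_\nu \in F$ such that
  \begin{equation*}
    0 = \Lambda(P(fx)) = \sum_\nu c_\nu \partial^\nu f \qquad
    \textrm{for all } f \in F.
  \end{equation*}
  If $|\mu|$ is maximal subject to $p_\mu \ne 0$, then $c_\mu = p_\mu
  \Lambda(x) \ne 0$.  This contradicts the linear independence of the
  $\partial^\nu$.
\end{proof}

\section{Constructing decompositions}\label{sec:examples}

\subsection{Infinite transcendence degree}

We include a short proof of the result we need from \cite{KM}.
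\begin{fact}[K\k{e}pczyk-Mazurek]\label{fact:km}
  If $K$ has infinite transcendence degree over its prime field, then
  $K$ is the sum of two proper subfields.
\end{fact}
\begin{proof}
  Let $\kappa$ be the transcendence degree, so $|K| = \kappa$.
  Enumerate $K$ as $\{x_\alpha\}_{\alpha < \kappa}$, and fix a
  transcendental element $u$.  Recursively choose $y_\alpha \in K$
  transcendental over
  \begin{equation*}
    \{u\} \cup \{x_\beta : \beta \le \alpha\} \cup \{y_\beta : \beta < \alpha\}.
  \end{equation*}
  Let $K_1$ be generated by the $y_\alpha$, and $K_2$ by the $x_\alpha
  - y_\alpha$.  Then $K = K_1 + K_2$.  Each generating family remains
  algebraically independent when $u$ is added, so $u \notin K_i$.
\end{proof}
Corollary~\ref{cor:iff} follows from Fact~\ref{fact:km} and
Theorem~\ref{thm:two}.  The next example shows that in
Theorem~\ref{thm:two}, the field $K$ need not be transcendental over
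either summand.
\begin{example}
  $\mathbb{C}$ is the sum of two real closed subfields of index 2.
  Start with $E_0 = \mathbb{C}$ and $R_0 = R'_0 = \mathbb{R}$.  Given
  $E_n, R_n, R'_n$, take a new variable $y_x$ for each $x \in E_n$,
  and let $E_{n+1}$ be the algebraic closure of $E_n(y_x : x \in
  E_n)$.  The fields
  \begin{equation*}
    R_n(y_x : x \in E_n), \qquad R'_n(x - y_x : x \in E_n)
  \end{equation*}
  are formally real, and $E_{n+1}$ is algebraic over each.  Let
  $R_{n+1}, R'_{n+1}$ be real closures of these fields in $E_{n+1}$.
  Then $E_n \subseteq R_{n+1} + R'_{n+1}$.  So $\bigcup_n E_n \cong
  \mathbb{C}$ is the sum of $\bigcup_n R_n$ and $\bigcup_n R'_n$.
\end{example}

\subsection{Positive characteristic}

In characteristic $p$ one cannot average over conjugates, and pro-$p$
Galois groups give decompositions.
\begin{lemma}\label{lem:free}
  Let $K/F$ be a Galois extension in characteristic $p$.  Suppose that
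  $G = \Gal(K/F)$ is the free pro-$p$ product of closed subgroups $H_1$
  and $H_2$.  Then $K$ is the sum of the fixed fields of $H_1$ and
  $H_2$.
\end{lemma}
\begin{proof}
  Let $x \in K$, and let $M$ be the $\Ff_p$-span of its conjugates.
  Then $M$ is finite and $M \rtimes G$ is a pro-$p$ group.  By the
  universal property of $G$, there is a continuous homomorphism $G \to
  M \rtimes G$ such that
  \begin{equation*}
    \gamma \mapsto (0,\gamma) \textrm{ on } H_1, \qquad \gamma \mapsto
    (\gamma x - x,\gamma) \textrm{ on } H_2.
  \end{equation*}
  It is a section of the projection to $G$, so its first coordinate is
  a continuous cocycle $G \to K$.  By the additive form of Hilbert's
  Theorem 90, this cocycle is $\gamma \mapsto \gamma y - y$ for some
  $y \in K$.  Then $H_1$ fixes $y$, and $H_2$ fixes $x - y$.
\end{proof}

\begin{fact}[\cite{Se}, Chapter II, \S2.2]\label{fact:witt}
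  If $F$ has characteristic $p$, the maximal pro-$p$ quotient of its
  absolute Galois group is a free pro-$p$ group.  Its rank is the
  $\Ff_p$-dimension of $F/\{y^p - y : y \in F\}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
  Let $F$ be a purely transcendental extension of $\Ff_p$, with $t$
  among the variables.  The elements $t^m$, for $m \ge 1$ prime to
  $p$, are linearly independent modulo $\{y^p - y : y \in F\}$, as one
  sees from degrees in $t$.  By Fact~\ref{fact:witt}, every pro-$p$
  group on two generators is a Galois group over $F$.

  For (\ref{p1}), take $F = \Ff_p(t)$, realize the free pro-$p$
  product of two copies of $\Zz/p\Zz$, and apply Lemma~\ref{lem:free}.

  For (\ref{p2}), let $F$ be generated by a transcendence basis of
  $\Omega$.  The absolute Galois group $\Aut(\Omega/F)$ maps onto the
  free pro-$p$ group $G$ on two generators.  So does any Sylow pro-$p$
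  subgroup, and this second map splits because $G$ is free.  Thus $G$
  is a closed subgroup of $\Aut(\Omega/F)$, and $\Omega$ is Galois
  with group $G$ over the fixed field.  As $G$ is the free pro-$p$
  product of two copies of $\Zz_p$, Lemma~\ref{lem:free} applies.
\end{proof}

\subsection{Algebraically closed and real closed fields}

\begin{proposition}\label{prop:three}
  Every algebraically closed field $\Omega$ of characteristic 0 is the
  sum of three proper subfields, exactly two of which have finite
  index.
\end{proposition}
\begin{proof}
  Let $F$ be generated over $\Qq$ by a transcendence basis, and let
  $R_1 \subseteq \Omega$ be a real closure of $F$.  It contains
  exactly one cube root of 2.  Applying an element of $\Gal(\Omega/F)$
  which moves this root, we get a different real closure $R_2$.  Let
  $\sigma_i$ be the involution fixing $R_i$.  Then $\tau =
  \sigma_1\sigma_2$ is non-trivial, and its orbits are finite because
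  it fixes $F$.  Its fixed field $L$ is proper and contains
  $\sqrt{-1}$, so $L$ has infinite index by the Artin-Schreier
  theorem.

  Let $x \in \Omega$, and let $x_0 \in L$ be the mean of its
  $\tau$-orbit.  Each $x - \tau^j x$ lies in the image of $1 - \tau$,
  so $x - x_0 = y - \tau y$ for some $y$.  Then
  \begin{equation*}
    x = x_0 + (y + \sigma_2 y) - (\sigma_2 y + \sigma_1\sigma_2 y) \in
    L + R_2 + R_1. \qedhere
  \end{equation*}
\end{proof}
In particular, ``two'' cannot be replaced with ``three'' in
Theorem~\ref{thm:many}.

\begin{proof}[Proof of Corollary~\ref{cor:table}]
  The last column is Fact~\ref{fact:km}, and $s(\Ff_p^{alg}) = \infty$
  by \cite{KM}.  The remaining entry in characteristic $p$ is
  Theorem~\ref{thm:p}.\ref{p2}.  The two entries equal to 3 come from
  Theorem~\ref{thm:two} and Proposition~\ref{prop:three}.  Finally, a
  real closed field has no proper subfield of finite index, by the
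  Artin-Schreier theorem.  If its transcendence degree is finite,
  Theorem~\ref{thm:many} shows that it is not a finite sum of proper
  subfields.
\end{proof}

\end{document}
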